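\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hg}{\widehat{g}}

\begin{document}

\title[Static black holes with matrix-valued fields]{Uniqueness of static electric black holes in toroidally compactified heterotic string theory and related models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a no-hair theorem for a class of Einstein--Maxwell--scalar theories with matrix-valued fields. Every asymptotically flat, static, purely electric solution with a nondegenerate horizon is spherically symmetric and is determined by its mass and its charges. The result holds in all spacetime dimensions at least four, and nothing is assumed about the number or the topology of the horizon components. The class contains the low-energy heterotic string on an arbitrary torus, Kaluza--Klein gravity with any number of circles, and the electric sectors of several extended supergravities. The proof uses two conformal factors given by determinants.
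\end{abstract}

\subjclass{53C24, 53C43, 83C57, 83E50}

\maketitle

\section{Statements of the main results}

Throughout, $(M^n,g)$, $n\geq3$, is a smooth, connected, oriented Riemannian manifold with a nonempty compact boundary $\Sigma$, possibly disconnected, and $\nu$ is the unit normal pointing into $M$. We call it \emph{asymptotically flat} if its scalar curvature $R$ is integrable and if, outside a compact set, $M$ is the exterior of a ball in $\RR^n$ with
\[
g_{ij}-\delta_{ij}=O_2(r^{-\tau}),\qquad r=|x|,\qquad \tau>\frac{n-2}{2}.
\]
Here $f=O_k(r^{-\tau})$ means that $\partial^jf=O(r^{-\tau-j})$ for $j\leq k$. The ADM mass of $g$ is denoted by $m$. It is normalized so that the Schwarzschild exterior
\[
\mathbb{M}_\mu=\Big\{r^{n-2}\geq\frac{\mu}{2}\Big\},\qquad
g_\mu=\Big(1+\frac{\mu}{2r^{n-2}}\Big)^{\frac{4}{n-2}}\delta,\qquad
V_\mu=\frac{2r^{n-2}-\mu}{2r^{n-2}+\mu}
\]
has mass $\mu>0$.

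Bunting and Masood-ul-Alam \cite{BM} used the positive mass theorem to show that, for $n=3$, these triples are the only static vacuum black holes with nondegenerate horizon. In particular, several such black holes cannot be in equilibrium. Their method needs two conformal factors adapted to the field equations. For theories which reduce to a harmonic map coupled to gravity, Mars and Simon \cite{MS} determined these factors on the part of the target swept out by the spherically symmetric black holes. They left open the problem of extending them to the whole target so that they remain positive and produce nonnegative scalar curvature. We solve this problem for the following theories.

Let $E=E_1\oplus\dots\oplus E_N$ be an orthogonal sum of nonzero Euclidean spaces, and let $c_1,\dots,c_N>0$ have sum $1$. \emph{All endomorphisms of $E$ considered below preserve each $E_a$.} For such an endomorphism $X=(X_a)$ we set
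\[
\Tr X=\sum_a\frac{c_a}{\dim E_a}\tr X_a,\qquad
\Det X=\prod_a|\det X_a|^{c_a/\dim E_a}.
\]
Thus $\Tr 1=1$ and $d\log\Det X=\Tr(X^{-1}dX)$. Fix a symmetric endomorphism $\eta$ with $\eta^2=1$, and let $E^\pm$ be its eigenspaces. Fix also a Lie algebra $\fg$ of endomorphisms which contains $\eta$ and is stable under transposition. We call these data a \emph{matrix model}, and we put
\begin{gather*}
\fg_1=\fg\cap\Hom(E^-,E^+),\\
\mathfrak{s}=\{X\in\fg:\ X^T=X,\ X\eta=\eta X,\ \Tr(\eta X)=0\}.
\end{gather*}
The fields of the model are a Lorentzian metric $\mathbf{g}$ in dimension $n+1$, a map $S$ into the symmetric space $\exp\mathfrak{s}$, and a $\fg_1$-valued Maxwell field $F$. Its Lagrangian is
\begin{equation}\label{Lag}
R_{\mathbf{g}}-\frac{n-1}{n-2}\Tr\Big(S^{-1}\partial_\alpha S\,S^{-1}\partial^\alpha S+S^{-1}F_{\alpha\beta}^T\,S\,F^{\alpha\beta}\Big).
\end{equation}
For $E=\RR^2$ and $\fg=\mathfrak{sl}_2(\RR)$ this is the Einstein--Maxwell theory. Adding a one-dimensional block, with $\fg=\mathfrak{sl}_2(\RR)\oplus\RR$, produces a dilaton whose coupling constant is determined by $c_1$. The examples of main interest are described in Section \ref{Applications}.

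A configuration is static and purely electric if
\[
\mathbf{g}=-V^2dt^2+g,\qquad F=d\phi\wedge dt,
\]
where $V$, $S$ and $\phi$ are functions on $M$. Write
\[
K=S^{-1}dS,\quad \cE=V^{-1}d\phi,\quad \cE^\dagger=S^{-1}\cE^TS,\quad |\cE|^2=\Tr(\cE_i^\dagger\cE_i),
\]
with repeated indices summed over an orthonormal frame. Both $\Tr(K\otimes K)$ and $\Tr(\cE^\dagger\otimes\cE)$ are nonnegative symmetric tensors, and $|\cE|^2$ vanishes only where $\cE$ does. The Euler--Lagrange equations of \eqref{Lag} become
\begin{gather}
\Ric=\frac{\nabla^2V}{V}+\frac{n-1}{n-2}\Tr\big(K\otimes K-2\cE^\dagger\otimes\cE\big)+\frac{2|\cE|^2}{n-2}\,g,\label{E1}\\
\Delta V=2|\cE|^2V,\qquad \dv\cE^\dagger=0,\label{E2}\\
\dv(VK)+V[\cE_i,\cE_i^\dagger]=(\Delta V)\,\eta.\label{E3}
\end{gather}
An \emph{electrostatic black hole} is an asymptotically flat manifold $(M,g)$ together with maps $V:M\to\RR$, $S:M\to\exp\mathfrak{s}$ and $\phi:M\to\fg_1$, smooth up to the boundary, such that:
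\begin{itemize}
\item $V>0$ and \eqref{E1}--\eqref{E3} hold on $M\setminus\Sigma$;
\item $V=0$ and $\partial_\nu V>0$ on $\Sigma$, that is, $\Sigma$ is a nondegenerate horizon;
\item $V-1$, $S-1$ and $\phi$ are $O_2(r^{-\tau})$.
\end{itemize}

The standard examples are the Harrison transforms of the Schwarzschild solution. Given $\mu>0$ and $\beta\in\fg_1$ with operator norm $\|\beta\|<1$, define on $\mathbb{M}_\mu$
\[
H_+=\frac{1-V_\mu^2\beta\beta^T}{1-\beta\beta^T},\qquad
H_-=\frac{1-V_\mu^2\beta^T\beta}{1-\beta^T\beta},\qquad
h=\Det(H_+H_-),
\]
and set
\begin{equation}\label{Models}
\begin{gathered}
g=h^{\frac{2}{n-2}}g_\mu,\qquad V=h^{-1}V_\mu,\qquad S=h^{-\eta}H_+H_-^{-1},\\
\phi=(1-V_\mu^2)\,(1-V_\mu^2\beta\beta^T)^{-1}\beta.
\end{gathered}
\end{equation}
The parameter $\beta$ is the value of $\phi$ on the horizon. Our main result says that there are no other examples.

\begin{theorem}\label{Main}
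For every matrix model and every $n\geq3$, the electrostatic black holes are, up to isometry, exactly the solutions \eqref{Models}. In particular, they are spherically symmetric and their horizon is connected.
\end{theorem}

The \emph{electric charge} of a solution is $Q=\lim_{r\to\infty}r^{n-2}\phi\in\fg_1$. In terms of quantities measured at infinity, the theorem reads as follows, where $|X|=\sqrt{X^2}$ for a symmetric endomorphism $X$.

\begin{corollary}\label{NoHair}
An electrostatic black hole with mass $m$ and charge $Q\in\fg_1$ exists if and only if
\[
m>\Tr|Q+Q^T|,
\]
and it is then unique up to isometry.
\end{corollary}

No inequality between mass and charge is assumed, and the components of $\Sigma$ may a priori carry unrelated potentials and charges. Magnetic fields and degenerate horizons are not treated here. The proofs are given in Section \ref{Proofs}.

\section{Uniqueness results in string theory, Kaluza--Klein theory and supergravity}\label{Applications}

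\subsection{The heterotic string on a torus}
The massless bosonic fields of the heterotic string on $T^k$ are a metric, a dilaton $\varphi$, a positive symmetric matrix $\mathcal{N}\in O(k,l)$, an $\RR^{k+l}$-valued Maxwell field $\mathcal{F}$, and a three-form \cite{MaS}. In string theory $l=k+16$ and $n=9-k$, but we allow all $k,l\geq1$ and $n\geq3$. When $\mathcal{F}=d\psi\wedge dt$, the products $\mathcal{F}^I\wedge\mathcal{F}^J$ vanish, so the three-form has no source. We take it to be zero. The remaining Lagrangian is
\begin{equation}\label{Het}
R_{\mathbf{g}}-\frac{|d\varphi|^2}{n-1}+\frac18\tr\big(\partial_\alpha\mathcal{N}\,\partial^\alpha\mathcal{N}^{-1}\big)-\frac14e^{-\frac{2\varphi}{n-1}}\mathcal{N}_{IJ}\mathcal{F}^I_{\alpha\beta}\mathcal{F}^{J\alpha\beta}.
\end{equation}
Electrostatic black holes are defined as before. The global symmetries of \eqref{Het} allow us to normalize $\varphi\to0$ and $\mathcal{N}\to1$ at infinity. The charge vector is
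\[
q=(q',q'')=\lim_{r\to\infty}r^{n-2}\psi\in\RR^k\times\RR^l.
\]

\begin{theorem}\label{HetThm}
Every electrostatic black hole of the theory \eqref{Het} is spherically symmetric, has a connected horizon, and is determined up to isometry by $(m,q)$. The pairs which occur are exactly those with
\[
m>\frac{n-2}{\sqrt2\,(n-1)}\max\big(|q'|,|q''|\big).
\]
\end{theorem}

\begin{proof}
We show that \eqref{Het} is a matrix model. Let $E_1$ be a real Clifford module of signature $(k+1,l+1)$. Its generators $\gamma_+,\gamma_-,\gamma_1,\dots,\gamma_{k+l}$ can be chosen to be anticommuting orthogonal matrices, with $\gamma_+,\gamma_1,\dots,\gamma_k$ of square $1$ and the others of square $-1$. Take $E_2=\RR$ and
\[
c_1=\frac{n-2}{n-1},\quad c_2=\frac{1}{n-1},\quad \eta=(\gamma_+\gamma_-,1),\quad \fg=\mathfrak{so}(k+1,l+1)\oplus\RR,
\]
where the first summand is spanned by the products of two distinct generators. With $\gamma(x)=x^I\gamma_I$, the space $\fg_1$ is the image of the map
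\[
j(x)=8^{-1/2}(\gamma_+-\gamma_-)\gamma(x),\qquad x\in\RR^{k+l}.
\]
The elements of $\exp\mathfrak{s}$ are the matrices $S=e^{-\varphi\zeta}\sigma$. Here $\zeta=(c_2\gamma_+\gamma_-,-c_1)$, and $\sigma$ is the positive spin lift of $\mathcal{N}$, so that $\sigma\gamma(x)\sigma^{-1}=\gamma(\mathcal{N}x)$. The Clifford relations give
\begin{gather*}
\Tr(S^{-1}dS)^2=c_1c_2\,d\varphi^2+\frac{c_1}{8}\tr(\mathcal{N}^{-1}d\mathcal{N})^2,\\
\Tr\big(S^{-1}j(x)^TSj(x)\big)=\frac{c_1}{4}e^{-2c_2\varphi}\langle\mathcal{N}x,x\rangle .
\end{gather*}
Hence \eqref{Lag} with $F=j(\mathcal{F})$ is \eqref{Het}. On $E_1$, the eigenvalues of $|j(q)+j(q)^T|$ are
\begin{equation}\label{SingVal}
\frac{1}{\sqrt2}\,\big||q'|\pm|q''|\big|,
\end{equation}
with equal multiplicities. Theorem \ref{Main} and Corollary \ref{NoHair} now give the result.
\end{proof}

These solutions are the static members of the families constructed by Sen \cite{Sen} for $n=3$ and by Cveti\v{c} and Youm \cite{CY} in higher dimensions. That these families are the general electrically charged black holes of the theory has rested on a conjectured no-hair theorem; see \cite[Section 4.1]{Youm}. Theorem \ref{HetThm} proves it for static, purely electric solutions with nondegenerate horizon.

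We now compare our results with earlier ones. For $n=3$ and a connected horizon, Breitenlohner, Maison and Gibbons \cite{BMG} extended Israel's method \cite{Israel} to theories which reduce to harmonic maps into symmetric spaces. Gaps in that work are pointed out in \cite{MS,LH}. Disconnected horizons were excluded in the Einstein--Maxwell theory by Ruback \cite{Ruback} and Masood-ul-Alam \cite{Mas1}. One Maxwell field coupled to one dilaton was treated by Masood-ul-Alam \cite{Mas2}, by Mars and Simon \cite{MS} and, in higher dimensions, by Gibbons, Ida and Shiromizu \cite{GIS}. Rogatko considered one dilaton coupled to two Maxwell fields \cite{Rog1} and, assuming axial symmetry, to any number of them \cite{Rog2}. The recent axisymmetric theorem of Han, Khuri, Weinstein and Xiong \cite{HKWX} allows rotation, but concerns the Einstein--Maxwell equations.

In \cite{Mas2,MS,GIS} the target of the harmonic map is a product of factors of dimension at most two, and each factor is handled as in the Einstein--Maxwell case. No such splitting exists for \eqref{Het} in general, because the moduli mix the Maxwell fields. We know of no earlier theorem for the full theory \eqref{Het} which allows disconnected horizons. When all the matrices involved split into blocks of size at most two, our conformal factors reduce to the weighted products of \cite{MS}.

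\subsection{Boosted black branes}
Theorem \ref{Main} also has a consequence for the vacuum equations. On $\RR\times(M\setminus\Sigma)\times T^k$, consider a metric
\begin{equation}\label{KK}
(\det G)^{-\frac{1}{n-1}}\big(-V^2dt^2+g\big)+G_{ab}(dy^a+\psi^adt)(dy^b+\psi^bdt).
\end{equation}
Assume that $(M,g)$ is asymptotically flat and that $V$ satisfies the sign, boundary and decay conditions above. Assume also that $G>0$ and $\psi$ are smooth on $M$, with $G-1$ and $\psi$ in $O_2(r^{-\tau})$.

\begin{theorem}\label{KKThm}
If the metric \eqref{KK} is Ricci flat, then it is a boosted Schwarzschild black brane
\[
-dt^2+|dy|^2+\frac{1-V_\mu^2}{1-|v|^2}\,(dt+v\cdot dy)^2+g_\mu,\qquad \mu>0,\quad |v|<1.
\]
\end{theorem}

\begin{proof}
By the reduction formulas of \cite{MaS}, the metric \eqref{KK} yields a solution of \eqref{Het} with $l=k$ and $e^{-2\varphi}=\det G$. In a null basis of $\RR^{k,k}$, its moduli are $\mathcal{N}=\diag(G,G^{-1})$ and its potential is $(\psi,0)$. By Theorem \ref{Main}, this solution is determined by $\mu$ and $\beta=j(v,0)$, where $v=\psi|_\Sigma$. Moreover $|v|=\|\beta\|<1$ by \eqref{SingVal}. The boosted branes are Ricci flat, are of the form \eqref{KK}, and have $\psi=(1-V_\mu^2)(1-V_\mu^2|v|^2)^{-1}v$. They therefore realize all these parameters.
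\end{proof}

\subsection{Extended supergravities}
Chern--Simons terms do not contribute to the field equations when all Maxwell fields are purely electric. Theorem \ref{Main} therefore applies to the electric sectors of the following theories; see \cite{BMG,GST,HJ} for their symmetry algebras.
\begin{itemize}
\item Four-dimensional $N=8$ supergravity, restricted to its $28$ electric fields and the $35$ scalars in $SL(8)/SO(8)$. Here $\fg=\mathfrak{so}(8,8)$ acts on $\RR^{16}$.
\item Seven-dimensional maximal supergravity, with its ten Maxwell fields and all its scalars. Here $\fg=\mathfrak{so}(5,5)$ acts on $\RR^{10}$.
\item The real, complex and quaternionic magic supergravities in five dimensions. Here $\fg$ is $\mathfrak{sp}(6,\RR)$, $\mathfrak{su}(3,3)$ or $\mathfrak{so}^*(12)$, in its defining representation viewed as a real one.
\item Five-dimensional $N=4$ supergravity with vector multiplets. One replaces the block $E_2$ in the proof of Theorem \ref{HetThm} by $\RR^2$, acted on by $\mathfrak{sl}_2(\RR)$. The additional Maxwell field is the dual of the three-form.
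\end{itemize}
Not every symmetric theory is a matrix model. For instance, the full electric sectors of maximal supergravity in five and six dimensions are governed by $\mathfrak{e}_7$ and $\mathfrak{e}_6$, and our proof does not cover them.

\section{Proof of Theorem \ref{Main} and Corollary \ref{NoHair}}\label{Proofs}

We collect the fields in one symmetric matrix $P$ and show that $P-\eta$ is positive definite. The determinants of $P+\eta$ and $P-\eta$ then give two supersolutions of the conformal Laplacian
\[
L=-\Delta+\frac{n-2}{4(n-1)}R,
\]
and these achieve equality in the mass inequality of Appendix \ref{App}.

Let $(M,g,V,S,\phi)$ be an electrostatic black hole. Multiplying the first equation in \eqref{E2} by $V$ shows that $d\phi=0$ at every point of $\Sigma$. Hence $\cE$ is smooth on $M$. Evaluating \eqref{E3} on $\Sigma$, and \eqref{E1} after multiplication by $V$, we obtain
\begin{equation}\label{Horizon}
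d\phi=0,\qquad \partial_\nu S=0,\qquad \nabla^2V=0\qquad\text{on }\Sigma.
\end{equation}
In particular $\Sigma$ is totally geodesic. The trace of \eqref{E1} is
\begin{equation}\label{Scal}
R=\frac{n-1}{n-2}\Big(\Tr(K_iK_i)+2|\cE|^2\Big).
\end{equation}
Thus $0\leq R=O_1(r^{-2\tau-2})$, where $2\tau+2>n$.

\subsection{The harmonic map}
The following change of variables is the usual reduction along the time direction; compare \cite{BMG,MaS}. On $M\setminus\Sigma$ put
\[
\hg=V^{\frac{2}{n-2}}g,\qquad P=(1+\phi^T)\,\eta V^{-\eta}S\,(1+\phi),\qquad J=P^{-1}dP.
\]
Write $S=\diag(A,B)$ on $E^+\oplus E^-$. For $v=(x,y)\in E^+\oplus E^-$ we have
\begin{equation}\label{Quad}
\langle Pv,v\rangle=V^{-1}\langle A(x+\phi y),x+\phi y\rangle-V\langle By,y\rangle .
\end{equation}
So $P$ is symmetric and invertible, and on each block it has the signature of $\eta$.

\begin{lemma}\label{Reduction}
On $M\setminus\Sigma$, the equations \eqref{E1}--\eqref{E3} are equivalent to
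\begin{equation}\label{Sigma}
\widehat{\Delta}P=\widehat{\nabla}_iP\,P^{-1}\,\widehat{\nabla}_iP,\qquad
\widehat{\Ric}=\frac{n-1}{n-2}\Tr(J\otimes J).
\end{equation}
Moreover, $V=1-mr^{2-n}+o(r^{2-n})$.
\end{lemma}

\begin{proof}
Any product of two elements of $\fg_1$ is zero. Therefore
\[
J':=(1+\phi)J(1-\phi)=-V^{-1}\cE^\dagger+\big(K-\eta V^{-1}dV\big)+V\cE.
\]
The first equation in \eqref{Sigma} means that $\dv(VJ)=0$, that is,
\[
\dv(VJ')-V^2[\cE_i,J'_i]=0.
\]
The component of this equation in $\Hom(E^+,E^-)$ is $\dv\cE^\dagger=0$. The component in $\Hom(E^-,E^+)$ is $\dv\cE+[K_i,\cE_i]=0$, which is equivalent to the transpose of the previous one. The component commuting with $\eta$ is \eqref{E3}. Since $\Tr(\eta K)=d\Tr(\eta\log S)=0$, multiplying \eqref{E3} by $\eta$ and applying $\Tr$ gives $\Delta V=2|\cE|^2V$.

Next, we have
\begin{gather*}
\Tr(J\otimes J)=V^{-2}dV\otimes dV+\Tr\big(K\otimes K-2\cE^\dagger\otimes\cE\big),\\
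\widehat{\Ric}=\Ric-\frac{\nabla^2V}{V}+\frac{n-1}{n-2}\,\frac{dV\otimes dV}{V^2}-\frac{\Delta V}{(n-2)V}\,g.
\end{gather*}
Given \eqref{E2}, the second equation in \eqref{Sigma} is thus equivalent to \eqref{E1}.

Finally, $\Delta V=O_1(r^{-2\tau-2})$. Standard elliptic theory (see \cite{Lee}) gives $V=1-m'r^{2-n}+O_2(r^{2-n-\varepsilon})$ for some $m'\in\RR$ and $\varepsilon>0$. The mass of $\hg$ is then $m-m'$. By \cite[Theorem 1.1]{MT}, this mass is a constant multiple of
\[
\lim_{\rho\to\infty}\int_{\{r=\rho\}}\Big(\widehat{\Ric}-\frac12\widehat{R}\,\hg\Big)(r\partial_r,\partial_r).
\]
The limit vanishes because $\widehat{\Ric}=O(r^{-2\tau-2})$. Hence $m'=m$.
\end{proof}

\subsection{A matrix maximum principle}
We need a fact from linear algebra.

\begin{lemma}\label{Algebra}
Let $P$ and $P_0$ be invertible symmetric endomorphisms with the same signature on each block, and suppose that $P-P_0>0$. Then each block has a basis $(e_j)$ such that
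\[
\langle P_0e_i,e_j\rangle=\epsilon_j\delta_{ij},\qquad
\langle Pe_i,e_j\rangle=\epsilon_je^{\epsilon_j\lambda_j}\delta_{ij},
\]
with $\epsilon_j=\pm1$ and $\lambda_j>0$. The endomorphisms
\[
T_\pm=2(P\pm P_0)^{-1}-P^{-1}
\]
are well defined and positive definite. In the dual basis their quadratic forms are diagonal, with entries $e^{-\epsilon_j\lambda_j}\big(\tanh(\lambda_j/2)\big)^{\pm1}$.
\end{lemma}

\begin{proof}
Since $P-P_0$ is definite, the quadratic forms of $P-P_0$ and $P_0$ can be diagonalized simultaneously. Rescale the basis so that $P_0$ has entries $\epsilon_j=\pm1$. Then $P$ has entries $p_j>\epsilon_j$. If $\epsilon_j=1$, then $p_j>1$. These indices account for all the positive entries of $P$, because the signatures agree. Hence $-1<p_j<0$ when $\epsilon_j=-1$. This gives the basis, and the entries of $T_\pm$ are $2(p_j\pm\epsilon_j)^{-1}-p_j^{-1}$, which have the stated values.
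\end{proof}

In the Einstein--Maxwell theory, the next lemma reduces to the classical inequality $V+|\phi|<1$; see \cite{Mas1,MS}.

\begin{lemma}\label{Positivity}
We have $P-\eta>0$ on $M\setminus\Sigma$, and $\|\phi\|<1$ on $\Sigma$.
\end{lemma}

\begin{proof}
For $0<s<1$ let $\eta_s=\diag(s,-s^{-1})$ on $E^+\oplus E^-$, so that $\eta-\eta_s>0$. With $x'=x+\phi y$, formula \eqref{Quad} gives
\[
\langle(P-\eta_s)v,v\rangle=V^{-1}\langle Ax',x'\rangle-V\langle By,y\rangle-s|x'-\phi y|^2+s^{-1}|y|^2.
\]
The maps $V$, $S$, $S^{-1}$ and $\phi$ are bounded. We can therefore fix $s$ so small that $P-\eta_s$ is uniformly positive definite. Then $W=(P-\eta_s)^{-1}$ is bounded on $M\setminus\Sigma$, and it tends to $W_\infty=(\eta-\eta_s)^{-1}$ at infinity. By \eqref{Sigma} and Lemma \ref{Algebra} with $P_0=\eta_s$,
\[
\widehat{\Delta}W=W\,\widehat{\nabla}_iP\,\big(2W-P^{-1}\big)\,\widehat{\nabla}_iP\,W\geq0.
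\]
Also $\widehat{\Delta}\log V=V^{-n/(n-2)}\Delta V\geq0$. So for $w\in E$ and $\varepsilon>0$, the function $\langle Ww,w\rangle+\varepsilon\log V$ is $\hg$-subharmonic. It tends to $-\infty$ at $\Sigma$ and to $\langle W_\infty w,w\rangle$ at infinity. Applying the maximum principle and letting $\varepsilon\to0$, we get $W\leq W_\infty$.

Suppose that $\langle(W_\infty-W)w,w\rangle$ vanishes at an interior point for some $w\neq0$. By the strong maximum principle it vanishes identically, and so $Ww=W_\infty w$ everywhere. The nonzero constant vector $v=(x,y)=W_\infty w$ then satisfies $Pv=\eta v$, that is,
\[
A(x+\phi y)=Vx,\qquad \phi^Tx-VBy=-y.
\]
Take the normal derivative of the second identity on $\Sigma$. By \eqref{Horizon} it gives $(\partial_\nu V)By=0$, so $y=0$. The first identity, evaluated on $\Sigma$, now gives $x=0$, a contradiction. Hence $W<W_\infty$, which is equivalent to $P>\eta$.

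For the last claim, fix $y\in E^-\setminus\{0\}$ and evaluate $P-\eta$ on $(-\phi y,y)$. This shows that the smooth function
\[
|y|^2-|\phi y|^2-V\langle By,y\rangle
\]
is positive on $M\setminus\Sigma$. Its normal derivative on $\Sigma$ is $-(\partial_\nu V)\langle By,y\rangle<0$. It must therefore be positive on $\Sigma$ as well.
\end{proof}

\subsection{The conformal factors}
From now on $\epsilon_j$, $\lambda_j$ and $T_\pm$ are given at each point by Lemma \ref{Algebra} with $P_0=\eta$. On $M\setminus\Sigma$ we define the smooth positive functions
\[
\Omega_\pm=\frac{\Det(P\pm\eta)}{2\sqrt{\Det P}},\qquad u_\pm=V^{1/2}\,\Omega_\pm.
\]
If $\omega_j=c_a/\dim E_a$ for $e_j\in E_a$, then $\sum_j\omega_j=1$ and
\begin{equation}\label{Product}
\Omega_+=\prod_j\cosh(\lambda_j/2)^{\omega_j},\qquad
\Omega_-=\prod_j\sinh(\lambda_j/2)^{\omega_j}.
\end{equation}

\begin{lemma}\label{Factors}
The functions $u_\pm$ have the following properties.
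\begin{enumerate}
\item $Lu_\pm\geq0$, with equality exactly at the points where
\begin{equation}\label{Equality}
T_\pm\,dP=(2\,d\log\Omega_\pm)\,\mathrm{Id}.
\end{equation}
\item They extend to smooth positive functions on $M$, and on $\Sigma$ we have $u_+=u_-$ and $\partial_\nu(u_++u_-)=0$.
\item At infinity, $u_+=1-\frac m2r^{2-n}+o(r^{2-n})$ and $u_-\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a sign, put $Y=T_\pm\,dP$, and work in a $\hg$-orthonormal frame. By the definition of $T_\pm$,
\[
(P\pm\eta)^{-1}dP=\tfrac12(J+Y),\qquad d\log\Omega_\pm=\tfrac12\Tr Y.
\]
By \eqref{Sigma} the function $\log\Det P$ is $\hg$-harmonic. Using \eqref{Sigma} once more, we find
\begin{align*}
\widehat{\Delta}\log\Omega_\pm
&=\Tr\Big((P\pm\eta)^{-1}\widehat{\Delta}P\Big)-\tfrac14\Tr\big((J_i+Y_i)(J_i+Y_i)\big)\\
&=\tfrac12\Tr\big((J_i+Y_i)J_i\big)-\tfrac14\Tr\big((J_i+Y_i)(J_i+Y_i)\big)\\
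&=\tfrac14\Tr(J_iJ_i)-\tfrac14\Tr(Y_iY_i).
\end{align*}
The conformal Laplacian of $\hg$ is $\widehat{L}=-\widehat{\Delta}+\frac14\Tr(J_iJ_i)$. Since $\Tr1=1$, we arrive at
\begin{equation}\label{Key}
\frac{4\widehat{L}\Omega_\pm}{\Omega_\pm}=\sum_i\Big(\Tr(Y_i^2)-(\Tr Y_i)^2\Big)=\sum_i\Tr\Big((Y_i-\Tr Y_i)^2\Big).
\end{equation}
The form $X\mapsto\Tr(X^2)$ is indefinite in general, and this is where Lemma \ref{Positivity} is needed. Since $T_\pm>0$, each $Y_i$ is conjugate to the symmetric endomorphism $T_\pm^{1/2}(\widehat{\nabla}_iP)T_\pm^{1/2}$. The right-hand side of \eqref{Key} is therefore nonnegative, and it vanishes if and only if every $Y_i$ is a multiple of the identity. This condition is \eqref{Equality}. The claim follows from the conformal covariance relation $Lu_\pm=V^{\frac{n+2}{2(n-2)}}\widehat{L}\Omega_\pm$.

(2) On $E^+\oplus E^-$, a direct multiplication gives
\begin{align*}
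N_\pm&:=\diag(V,\mp1)\,(1-\phi^T)(P\pm\eta)(1-\phi)\\
&\phantom{:}=\begin{pmatrix}A\pm V&\mp V\phi\\ \phi^T&1-\phi^T\phi\pm VB\end{pmatrix}.
\end{align*}
We have $\Det\diag(V,\mp1)=V^{(1+\Tr\eta)/2}$ and $\Det P=V^{-\Tr\eta}\Det S$. Hence
\[
u_\pm=\frac{\Det N_\pm}{2\sqrt{\Det S}}.
\]
The matrices $N_\pm$ are smooth on $M$. On $\Sigma$ they are block triangular, and they are invertible because $\|\phi\|<1$. Near $\Sigma$ we thus have $u_\pm=U(\pm V,S,\phi)$ for a single smooth positive function $U$. The boundary relations now follow from \eqref{Horizon}.

(3) At infinity $P-\eta=O(r^{-\tau})$, so $u_-\to0$. As a function of $P$, the factor $\Omega_+$ is smooth near $\eta$ and equals $1$ at $\eta$. Its differential vanishes there, since $T_+=0$ when $P=\eta$. Hence $\Omega_+=1+O(r^{-2\tau})=1+o(r^{2-n})$, and the expansion of $V$ in Lemma \ref{Reduction} concludes the proof.
\end{proof}

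\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{Main}]
By \eqref{Horizon}, \eqref{Scal} and Lemma \ref{Factors}, Theorem \ref{MassIneq} of the appendix applies with $a=m$, so we are in its equality case. Therefore $Lu_\pm=0$, and $M$ can be identified with some $\mathbb{M}_\mu$ in such a way that
\begin{equation}\label{Schw}
(u_++u_-)^{\frac{4}{n-2}}g=g_\mu,\qquad \frac{\Omega_+-\Omega_-}{\Omega_++\Omega_-}=V_\mu .
\end{equation}
In particular $\Sigma$ is connected. By \eqref{Horizon} and Lemma \ref{Positivity}, $\beta:=\phi|_\Sigma$ is a constant element of $\fg_1$ with $\|\beta\|<1$.

It remains to determine $P$. The function $V_\mu$ has no critical point, and by \eqref{Schw} it is a function of $P$. So $dP$ vanishes nowhere on $M\setminus\Sigma$. Both equations \eqref{Equality} hold, and it follows that $T_+$ and $T_-$ are proportional at each point. By Lemma \ref{Algebra}, all the $\lambda_j$, in all the blocks, then have a common value $\lambda$. Now \eqref{Product} and \eqref{Schw} give
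\begin{equation}\label{Lambda}
\Omega_+=\cosh\frac\lambda2,\qquad e^{-\lambda}=V_\mu,\qquad (u_++u_-)^2=\frac{V}{V_\mu}.
\end{equation}
Moreover,
\[
\eta P=\cosh\lambda+(\sinh\lambda)\Gamma=e^{\lambda\Gamma},
\]
where $\Gamma$ is the involution defined by $\Gamma e_j=\epsilon_je_j$. This formula shows that $\Gamma$ is smooth, and that
\[
J=\Gamma\,d\lambda+(\sinh\lambda)\,e^{-\lambda\Gamma}d\Gamma .
\]
On the other hand, $T_+P=(\eta P+1)^{-1}(\eta P-1)=\tanh(\lambda/2)\,\Gamma$. So \eqref{Equality} with the plus sign reads $J=\Gamma\,d\lambda$. Hence $\Gamma$ is constant.

At a point of $\Sigma$, the limit of $V_\mu P$ is $\eta(1+\Gamma)/2$. By \eqref{Quad}, the limit of $VP$ has kernel $\{(-\beta y,y):y\in E^-\}$. Since $V/V_\mu$ is smooth and positive on $M$ by \eqref{Lambda}, this subspace is the $(-1)$-eigenspace of $\Gamma$. The $(+1)$-eigenspace is its $\eta$-orthogonal complement, namely $\{(x,-\beta^Tx):x\in E^+\}$. Decomposing $v=(x,y)$ along these two spaces, we obtain
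\begin{equation}\label{Explicit}
\begin{split}
\langle Pv,v\rangle={}&V_\mu^{-1}\big\langle(1-\beta\beta^T)^{-1}(x+\beta y),\,x+\beta y\big\rangle\\
&-V_\mu\big\langle(1-\beta^T\beta)^{-1}(y+\beta^Tx),\,y+\beta^Tx\big\rangle .
\end{split}
\end{equation}
We complete the square in $x$ and compare with \eqref{Quad}. This yields the formula for $\phi$ in \eqref{Models}, together with
\[
V^{-\eta}S=V_\mu^{-\eta}H_+H_-^{-1}.
\]
Applying $X\mapsto\Tr(\eta\log X)$ to this identity gives $V=V_\mu/h$. The formula for $S$ follows, and the one for $g$ is a consequence of \eqref{Schw} and \eqref{Lambda}.

Conversely, let $\mu>0$ and $\beta\in\fg_1$ with $\|\beta\|<1$. For $X\in\fg_1$ we have $[[\beta,\beta^T],X]=\beta\beta^TX+X\beta^T\beta$. By induction, every polynomial $f$ satisfies
\begin{equation}\label{Closed}
f(\beta\beta^T)\beta\in\fg_1.
\end{equation}
Taking the bracket with $\beta^T$ shows that $f(\beta\beta^T)-f(\beta^T\beta)\in\fg$ for every polynomial $f$. By interpolation on the spectrum, both statements hold for arbitrary functions $f$. Hence the fields $\phi$ and $S$ in \eqref{Models} take their values in $\fg_1$ and $\exp\mathfrak{s}$, and they clearly satisfy the boundary and decay conditions. Their matrix $P$ is given by \eqref{Explicit}, so $J=-\Gamma\,d\log V_\mu$ for a constant involution $\Gamma$, while $\hg=V_\mu^{2/(n-2)}g_\mu$. The system \eqref{Sigma} thus reduces to the static vacuum equations for $(g_\mu,V_\mu)$, which hold.
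\end{proof}

\begin{proof}[Proof of Corollary \ref{NoHair}]
Put $b=\beta+\beta^T$. Expanding \eqref{Models} at infinity gives
\[
m=\mu\Tr\frac{1+b^2}{1-b^2},\qquad Q+Q^T=\frac{2\mu b}{1-b^2}.
\]
Equivalently,
\[
m=\Tr\sqrt{\mu^2+(Q+Q^T)^2},\qquad \beta=\Big(\mu+\sqrt{\mu^2+QQ^T}\Big)^{-1}Q.
\]
For fixed $Q$, the first expression increases strictly from $\Tr|Q+Q^T|$ to $+\infty$ as $\mu$ runs through $(0,\infty)$. For each $\mu>0$ and $Q\in\fg_1$, the second has norm less than $1$ and lies in $\fg_1$, by \eqref{Closed} applied to $Q$. So $(\mu,\beta)\mapsto(m,Q)$ is a bijection onto the stated set, and Theorem \ref{Main} applies.
\end{proof}

\appendix

\section{A mass inequality for manifolds with minimal boundary}\label{App}

We use the mass-capacity inequality of Bray \cite{Bray}, in the form given for all $n\geq3$ by Hirsch and Miao \cite[Theorem 1.5]{HM}. It rests on the positive mass theorem \cite{SY1,Witten}; see \cite{SY2,BW} for arbitrary dimensions. The case we need is the following.

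\emph{Let $(M,\overline{g})$ be asymptotically flat and scalar flat, with minimal boundary and mass $\overline{m}$. Let $f=1-\mathcal{C}r^{2-n}+o(r^{2-n})$ be the harmonic function which vanishes on $\Sigma$ and tends to $1$. Then $\overline{m}\geq\mathcal{C}>0$. If $\overline{m}=\mathcal{C}$, then $(M,\overline{g},f)$ is isometric to $(\mathbb{M}_{\overline{m}},g_{\overline{m}},V_{\overline{m}})$.}

The next statement is a version of the doubling argument of \cite{BM}. As in \cite{Raulot} for static vacuums, rigidity is obtained from the equality case of a mass-capacity inequality. The advantage here is that no expansion of $u_-$ at infinity is required.

\begin{theorem}\label{MassIneq}
Let $(M,g)$ be asymptotically flat with minimal boundary, and assume that $0\leq R=O_1(r^{-n-\varepsilon})$ for some $\varepsilon>0$. Let $u_\pm\in C^\infty(M)$ and $a\in\RR$ satisfy
\begin{gather*}
Lu_\pm\geq0\ \text{ on }M,\qquad u_+=u_-\ \text{ and }\ \partial_\nu(u_++u_-)=0\ \text{ on }\Sigma,\\
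u_+=1-\tfrac a2r^{2-n}+o(r^{2-n})\ \text{ and }\ u_-\to0\ \text{ at infinity}.
\end{gather*}
Then $m\geq a$. If $m=a$, then $Lu_\pm=0$, $u_++u_->0$, and
\[
\Big(M,\ (u_++u_-)^{\frac{4}{n-2}}g,\ \frac{u_+-u_-}{u_++u_-}\Big)
\]
is isometric to $(\mathbb{M}_\mu,g_\mu,V_\mu)$ for some $\mu>0$.
\end{theorem}

\begin{proof}
Since $R\geq0$, the equation $Lw=0$ has solutions $w_N>0$ and $w_D\geq0$ which tend to $1$ at infinity and satisfy $\partial_\nu w_N=0$ and $w_D=0$ on $\Sigma$. By the decay of $R$, they equal $1+a_Nr^{2-n}$ and $1+a_Dr^{2-n}$ up to terms in $O_2(r^{2-n-\varepsilon'})$, for some $\varepsilon'>0$ (see \cite{Lee}).

The metric $\overline{g}=w_N^{4/(n-2)}g$ is scalar flat, has minimal boundary, and has mass $\mu=m+2a_N$. The function $w_D/w_N$ is $\overline{g}$-harmonic, so $\mathcal{C}=a_N-a_D$. The mass-capacity inequality becomes
\begin{equation}\label{MC}
m+a_N+a_D\geq0.
\end{equation}

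Put $w_\pm=(w_N\pm w_D)/2$ and $f_\pm=u_\pm-w_\pm$. Then $Lf_\pm\geq0$ and $f_\pm\to0$ at infinity, while
\begin{equation}\label{Match}
f_+=f_-,\qquad \partial_\nu(f_++f_-)=0\qquad\text{on }\Sigma.
\end{equation}
We claim that $f_\pm\geq0$. Otherwise $\min(f_+,f_-)$ has a negative minimum. By the strong maximum principle, it is attained only on $\Sigma$, and hence by both functions at the same point. The Hopf lemma gives $\partial_\nu f_\pm>0$ at that point, which contradicts \eqref{Match}. The inequality $f_+\geq0$ implies $a\leq-(a_N+a_D)$, and so $a\leq m$ by \eqref{MC}.

Suppose now that $a=m$. Then equality holds in \eqref{MC}, so the triple $(M,\overline{g},w_D/w_N)$ is isometric to $(\mathbb{M}_\mu,g_\mu,V_\mu)$ with $\mu>0$. Furthermore,
\[
f_+=o(r^{2-n}),\qquad w_-=\tfrac\mu2r^{2-n}+o(r^{2-n}).
\]
If $f_+$ were positive everywhere on $\Sigma$, the maximum principle would give $f_+\geq\delta w_-$ on $M$ for some $\delta>0$, which is incompatible with these expansions. So $f_+$ and $f_-$ vanish at some point of $\Sigma$. Their normal derivatives at that point are nonnegative and have sum zero, so both are zero. By the Hopf lemma and the strong maximum principle, $f_\pm\equiv0$. Thus $u_++u_-=w_N$ and $u_+-u_-=w_D$, which proves the theorem.
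\end{proof}

\end{document}
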